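\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\tH}{\widetilde H}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\Tm}{T_{\max}}

\title[A short proof for open filaments in Stokes flow]
{A Short Proof of Well-Posedness, Endpoint Asymptotics, and Straightening
for Open Inextensible Filaments in Planar Stokes Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

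\begin{document}

\begin{abstract}
Zhou recently proved that the motion of a free-ended inextensible filament in a
planar Stokes fluid is locally well posed for curvatures in $\tH^s$,
$-1/2<s\le0$, that the curvature has a $d^{3/2}$ expansion at each end, and that
the filament straightens exponentially unless its arc-chord constant
degenerates, which cannot happen below the energy $\pi^2/4$. We give a shorter
proof of all these results. The regular part of the Stokes kernel lies in a
Sobolev algebra in two variables, so it depends smoothly on the curvature.
Eliminating the tension amounts to taking the Schur complement of a coercive
operator. The endpoint expansion then follows from smoothness in time and the
explicit solution of the airfoil equation. No H\"older kernel estimates or
Wiener--Hopf factorization are needed. The argument also gives decay at the
exact rate of the linearized problem.
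\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elastic thread of fixed length, released in a viscous planar fluid, moves so
as to lower its bending energy. Zhou~\cite{Zhou} developed the existence,
regularity, and long-time theory of this motion for a thread with two free ends.
The purpose of this paper is to prove Zhou's theorems more simply.

\subsection{Problem formulation}

Let $I=(-1,1)$, and let $\bm X(\cdot,t)$ be an arclength parametrization of the
filament $\Gamma(t)=\bm X(\overline I,t)$. Its tangent, normal, and curvature are
\[
 \bm\tau=\p_s\bm X=(\cos\theta,\sin\theta),\qquad
 \bm n=(\sin\theta,-\cos\theta),\qquad \kappa=\p_s\theta .
\]
The curve, the tension $\lambda$, the fluid velocity $\bm u$, and the pressure
$p$ satisfy
\begin{subequations}\label{eq:system}
\begin{align}
 &\Delta\bm u=\nabla p,\quad \nabla\cdot\bm u=0\quad\text{off }\Gamma(t),
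   \qquad \bm u,p\to0\quad\text{at infinity},\label{eq:bulk}\\
 &\jump{\bm u}=0,\quad
   \jump{\Sigma\bm n}=\p_s(\lambda\p_s\bm X-\p_s^3\bm X)
   \quad\text{for }s\in I,\label{eq:jump}\\
 &\p_t\bm X=\bm u(\bm X,t),\quad |\p_s\bm X|=1
   \quad\text{for }s\in\overline I,\label{eq:kinematic}\\
 &\p_s^2\bm X=0,\quad \lambda\p_s\bm X-\p_s^3\bm X=0
   \quad\text{at }s=\pm1.\label{eq:ends}
\end{align}
\end{subequations}
Here $\Sigma=2\nabla_S\bm u-p\Id$, with $\nabla_S$ the symmetric gradient. A
jump is the value on the side of $-\bm n$ minus the value on the side of $\bm n$.
Once $\bm u$, $p$, and $\lambda$ are eliminated, the system becomes
\begin{equation}\label{eq:evolution}
 \p_t\kappa=\Lambda\kappa+\p_sN(\kappa),\qquad
 \Lambda=\tfrac14\p_s^2\mc H\p_s,
\end{equation}
where $\mc Hf(s)=\frac1\pi\operatorname{p.v.}\int_I\frac{f(\eta)}{s-\eta}\,d\eta$
for $s\in I$, and $N$ is given by~\eqref{eq:schur} below.

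\subsection{Related work}

For closed inextensible filaments, the tension equation was solved by Kuo, Lai,
Mori, and Rodenberg~\cite{KLMR}, and the evolution problem by
Garc\'ia-Ju\'arez, Kuo, and Mori~\cite{GKM}. As in the Peskin
problem~\cite{MRS}, one separates a Hilbert transform from the boundary integral
and estimates the remaining kernel pointwise. Ohm~\cite{Ohm} treats a related
model of closed filaments, built from Fourier multipliers. There the tension
equation is handled through a bilinear form, and the dissipation controls the
$\dot H^{1/2}$ seminorm of the internal force. Section~\ref{sec:tension} uses
an analogous structure for the true Stokes operator on an open arc.

The closest work is~\cite{Zhou}, which contains the only earlier proof of the
results below that we know of. It rests on H\"older estimates for the kernels and
their variations, on the variational theory of the single layer on a closed
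extension of the arc, on a Wiener--Hopf analysis at the ends, and on higher-order
estimates for $N$. Its global part uses a second contraction argument and a limit
of time translates. We need none of these, and we quote no result
from~\cite{Zhou}. We do follow that paper in the curvature formulation, the
splitting into a commutator and a remainder, the weighted local contraction, the
continuation argument, the chord bound~\eqref{eq:chord}, and the recovery of the
rigid motion from averages.

The tools that replace them have classical origins. The case $r=0$ of
Lemma~\ref{lem:divided}(1) is the usual double-integral formula for the $H^{1/2}$
seminorm. Smooth dependence of a boundary integral on the curve, obtained by
composition with a divided difference, is known in Schauder spaces from Lanza de
Cristoforis and Preciso~\cite{LP}. Zhou also writes the remainder as such a
composition, in order to estimate it pointwise. Rescaling time to gain time
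regularity is a device found in Henry~\cite{Henry} and Angenent~\cite{Angenent}.
The solution of the airfoil equation is in Tricomi's book~\cite{Tricomi}, and
orthogonal polynomials are used to extract endpoint singularities
in~\cite{ABBM,BL}.

\subsection{Main results}

We write $H^r=H^r(I)$, and $\tH^r$ for the closure of $C_c^\infty(I)$ in
$H^r(\R)$. Throughout,
\begin{equation}\label{eq:exponents}
 0<\delta\le\tfrac12,\qquad m=-\tfrac12+\delta,\qquad
 a=\tfrac{2-\delta}3,\qquad \gamma=\tfrac\delta2 .
\end{equation}
For $\kappa\in\tH^m$, let $\theta_\kappa$ and $\bm X_\kappa$ be the primitives of
$\kappa$ and $(\cos\theta_\kappa,\sin\theta_\kappa)$ that vanish at $s=-1$. The
arc-chord constant and the set of admissible curvatures are
\[
 |\kappa|_*=\inf_{s\ne\eta}
 \frac{|\bm X_\kappa(s)-\bm X_\kappa(\eta)|}{|s-\eta|},\qquad
 \mc U_\delta=\{\kappa\in\tH^m:|\kappa|_*>0\}.
\]
Let $\mc X_T$ be the Banach space of
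$\kappa\in C([0,T];\tH^m)\cap C((0,T];\tH^{3/2})$ with
\[
 \norm\kappa_{\mc X_T}=\sup_{0\le t\le T}\norm{\kappa(t)}_{\tH^m}
 +\sup_{0<t\le T}t^a\norm{\kappa(t)}_{\tH^{3/2}}<\infty .
\]
A \emph{mild solution} on $[0,T]$ is an element of $\mc X_T$ that takes values in
$\mc U_\delta$ and satisfies
\begin{equation}\label{eq:mild}
 \kappa(t)=e^{t\Lambda}\kappa_0
 +\int_0^te^{(t-t')\Lambda}\p_sN(\kappa(t'))\,dt'\quad\text{in }H^{-3/2}.
\end{equation}
Here $\Lambda$ acts in $H^{-3/2}$ with domain $\tH^{3/2}$. Its spectral bound is
denoted by $\omega_\Lambda<0$.

\begin{theorem}[Local well-posedness]\label{thm:local}
Let $\kappa_0\in\mc U_\delta$. There is $\Tm\in(0,\infty]$ such that a mild
solution $\kappa=\kappa(\cdot;\kappa_0)$ exists on $[0,T]$ exactly when $T<\Tm$.
It is unique, and neither $\kappa$ nor $\Tm$ depends on the choice of $\delta$
with $\kappa_0\in\mc U_\delta$. For each $T<\Tm$ there are $r_0,C>0$ such that,
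whenever $\norm{\varphi-\kappa_0}_{\tH^m}\le r_0$, the solution with datum
$\varphi$ exists on $[0,T]$ and
\begin{equation}\label{eq:lipschitz}
 \norm{\kappa(\cdot;\varphi)-\kappa(\cdot;\kappa_0)}_{\mc X_T}
 \le C\norm{\varphi-\kappa_0}_{\tH^m}.
\end{equation}
\end{theorem}

The only estimate on $N$ that we need, for this theorem or the later ones, comes
from Proposition~\ref{prop:schur}. The next result describes the solution at
positive times.

\begin{theorem}[Positive-time regularity and endpoint asymptotics]
\label{thm:regularity}
For every $0\le\varepsilon<\frac12$, the solution satisfies
$\kappa\in C^\infty((0,\Tm);\tH^{3/2+\varepsilon})$. Let $d_\pm(s)=1\mp s$, and
let $\chi_\pm\in C^\infty(\overline I)$ have disjoint supports and equal one near
$\pm1$. For each $0<t<\Tm$ there are real numbers $c_\pm(t)$ such that, on $I$,
\begin{equation}\label{eq:expansion}
 \kappa(t)=c_-(t)\chi_-d_-^{3/2}+c_+(t)\chi_+d_+^{3/2}+\kappa_r(t),
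 \qquad \kappa_r(t)\in\bigcap_{0\le\varepsilon<1/2}\tH^{5/2+\varepsilon}.
\end{equation}
\end{theorem}

\begin{corollary}[Reconstruction]\label{cor:reconstruction}
The solution $\kappa$, an initial angle $\theta(-1,0)$, and an initial centroid
determine a unique solution $(\bm X,\lambda,\bm u,p)$ of~\eqref{eq:system} with
$\bm X\in C([0,\Tm);C^1(\overline I))$. Every equation in~\eqref{eq:system} holds
pointwise for $0<t<\Tm$. The energy
$\mc E(t)=\frac12\norm{\kappa(t)}_{L^2}^2$ satisfies
\begin{equation}\label{eq:energy}
 \mc E(t_2)+2\int_{t_1}^{t_2}\norm{\nabla_S\bm u}_{L^2(\R^2)}^2\,dt=\mc E(t_1),
 \qquad 0<t_1<t_2<\Tm,
\end{equation}
and $t_1=0$ is allowed if $\kappa_0\in L^2$.
\end{corollary}

As in~\cite{Zhou}, uniqueness of the reconstruction is understood within the
boundary integral formulation of Subsection~\ref{sub:formulation}.

\begin{theorem}[Global existence and long-time behavior]\label{thm:global}
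\leavevmode
\begin{enumerate}
\item \emph{Small data.} There are $M_0,C>0$, depending only on $\delta$, such
that $\norm{\kappa_0}_{\tH^m}\le M_0$ implies $\kappa_0\in\mc U_\delta$,
$\Tm=\infty$, and
\begin{equation}\label{eq:decay}
 \norm{\kappa(t)}_{\tH^m}+\min\{t^a,1\}\norm{\kappa(t)}_{\tH^{3/2}}
 \le Ce^{\omega_\Lambda t}\norm{\kappa_0}_{\tH^m},\qquad t>0.
\end{equation}
\item \emph{Alternatives.} For every $\kappa_0\in\mc U_\delta$, the limit
$\mc E_*=\lim_{t\uparrow\Tm}\mc E(t)$ exists and is finite, and exactly one of
the following holds.
\begin{enumerate}
\item $\Tm=\infty$, $\mc E_*=0$, and $|\kappa(t)|_*\to1$. For some $T_0>0$ and an
absolute constant $C$,
\[
 \norm{\kappa(T_0+t)}_{L^2}+\min\{t^{1/2},1\}\norm{\kappa(T_0+t)}_{\tH^{3/2}}
 \le Ce^{\omega_\Lambda t}\norm{\kappa(T_0)}_{L^2},\quad t>0.
\]
\item $\Tm=\infty$, $\mc E_*\ge\pi^2/4$, and
$\liminf_{t\to\infty}|\kappa(t)|_*=0$.
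\item $\Tm<\infty$, $\mc E_*\ge\pi^2/4$, and
$\lim_{t\uparrow\Tm}|\kappa(t)|_*=0$.
\end{enumerate}
\item \emph{Energy threshold.} If $\norm{\kappa(t_0)}_{L^2}<\pi/\sqrt2$ for some
$t_0\in[0,\Tm)$, then alternative \textup{(a)} holds and
$|\kappa(t)|_*\ge\cos\sqrt{\mc E(t_0)}>0$ for $t\ge t_0$. Every
$\kappa_0\in L^2$ with $\norm{\kappa_0}_{L^2}<\pi/\sqrt2$ is admissible, and so
generates such a solution.
\end{enumerate}
\end{theorem}

\begin{corollary}[Convergence to a segment]\label{cor:straight}
Suppose that $\mc E_*=0$. There are $\theta_\infty\in\R$, $\bm x_\infty\in\R^2$,
and $C>0$ such that, with
$\bm X_\infty(s)=\bm x_\infty+s(\cos\theta_\infty,\sin\theta_\infty)$,
\[
 \norm{\theta(\cdot,t)-\theta_\infty}_{C(\overline I)}
 +\norm{\bm X(\cdot,t)-\bm X_\infty}_{C^1(\overline I)}
 \le Ce^{\omega_\Lambda t},\qquad t\ge0 .
\]
\end{corollary}

These five statements contain Theorems~1.1, 1.2, and~1.4 and Corollaries~1.3
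and~1.5 of~\cite{Zhou}. They are slightly stronger in two respects. There the
time regularity is $C^1$ with values in $H^{-3/2+\varepsilon}$, and the decay is
$e^{\omega t}$ for each $\omega>\omega_\Lambda$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the equation and proves the linear estimates.
Section~\ref{sec:tension} proves coercivity and removes the tension.
Sections~\ref{sec:local}, \ref{sec:regularity}, and~\ref{sec:global} prove the
three theorems in order, together with the corollaries.

\section{Preliminaries}\label{sec:prelim}

This section writes the problem in terms of one $2\times2$ matrix of operators
and estimates its parts. A prime on a function denotes $\p_s$. \emph{Smooth}
means $C^\infty$ in the Fr\'echet sense, and $\mc L(E,F)$ carries the operator
norm. We use the same notation for spaces of scalar, vector, and matrix
functions.

\subsection{Curvature formulation}\label{sub:formulation}

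Put $\sigma=\lambda+\kappa^2$. Since $\bm\tau'=-\kappa\bm n$ and
$\bm n'=\kappa\bm\tau$, the internal force is
\begin{equation}\label{eq:force}
 \bm q=\lambda\bm X'-\bm X'''=\sigma\bm\tau+\kappa'\bm n .
\end{equation}
The end conditions are imposed by requiring $\kappa\in\tH^{3/2}$ and
$\sigma\in\tH^{1/2}$. Let $\bm F$ be the image of $\bm q'\,ds$ under $\bm X$; it
has total mass zero. In distributional form, \eqref{eq:bulk}--\eqref{eq:jump} read
$-\Delta\bm u+\nabla p=\bm F$ and $\nabla\cdot\bm u=0$ in $\R^2$. By Liouville's
theorem, the only decaying solution is
\begin{equation}\label{eq:layer}
 \bm u=G*\bm F,\qquad p=\frac{\bm x^T}{2\pi|\bm x|^2}*\bm F,\qquad
 G(\bm x)=\frac1{4\pi}\Bigl(-\log|\bm x|\Id
 +\frac{\bm x\otimes\bm x}{|\bm x|^2}\Bigr).
\end{equation}

These formulas commute with rigid motions, so we may compute on the curve
$\bm X_\kappa$. Let $O_\kappa$ be the orthogonal matrix whose columns are its
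tangent $\bm\tau_\kappa$ and normal $\bm n_\kappa$. In terms of the divided
difference $\mc Df(s,\eta)=(f(s)-f(\eta))/(s-\eta)$, we have
\[
 G(\bm X_\kappa(s)-\bm X_\kappa(\eta))
 =-\frac1{4\pi}\log|s-\eta|\Id+G(\mc D\bm X_\kappa(s,\eta)).
\]
Let $K_\kappa$ be the integral operator on $I$ with kernel
$G(\mc D\bm X_\kappa)$. The velocity on the curve is then
\begin{equation}\label{eq:W}
 W_\kappa\bm q=\int_IG(\bm X_\kappa(\cdot)-\bm X_\kappa(\eta))\bm q'(\eta)\,d\eta
 =-\tfrac14\mc H\bm q+K_\kappa\bm q' .
\end{equation}
The last expression defines $W_\kappa$ on all of $\tH^{1/2}$, by
Lemma~\ref{lem:geometry} below. Set
\begin{equation}\label{eq:M}
 L=\tfrac14\p_s\mc H,\qquad
 M_\kappa=-O_\kappa^T\p_sW_\kappa O_\kappa
 =\begin{pmatrix}M_\kappa^{11}&M_\kappa^{12}\\
 M_\kappa^{21}&M_\kappa^{22}\end{pmatrix}.
\end{equation}
Differentiating~\eqref{eq:kinematic} in $s$ and using
$\p_t\bm\tau=-\bm n\,\p_t\theta$ gives
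$M_\kappa(\sigma,\kappa')=(0,\p_t\theta)$. The first row,
$M^{11}_\kappa\sigma=-M^{12}_\kappa\kappa'$, is the tension equation, written
$T_\kappa\sigma=F(\kappa)$ in~\cite{Zhou}. Solving it and differentiating the
second row, we obtain
\begin{equation}\label{eq:schur}
 \p_t\kappa=\p_sS_\kappa\kappa',\qquad
 S_\kappa=M_\kappa^{22}-M_\kappa^{21}(M_\kappa^{11})^{-1}M_\kappa^{12},\qquad
 N(\kappa)=(S_\kappa-L)\kappa' .
\end{equation}
Since $\Lambda=\p_sL\p_s$, this is~\eqref{eq:evolution}, with the same $N$ as
in~\cite{Zhou}.

\subsection{Supported Sobolev spaces}

We use the following textbook facts; see~\cite[Chapter~3 and
Appendix~B]{McLean} for (S1) and~\cite[Chapters~2, 4, and~5]{RS} for the others.

\begin{enumerate}
\item[(S1)] The space $\tH^r$ consists of the elements of $H^r(\R)$ supported in
$\overline I$, and its dual is $H^{-r}$. It equals $H^r$ for $|r|<\frac12$. The
spaces $\tH^r$ form an interpolation scale with compact inclusions. For
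$r\ge-\frac12$, we have $f\in H^{r+1}$ if and only if $f'\in H^r$, and
$\norm f_{H^{r+1}}\simeq\norm{f'}_{H^r}+\norm f_{H^{-1/2}}$.
\item[(S2)] $W^{k,p}(\R)\subset H^{k+1/2-1/p}(\R)$ for $1<p\le2$ and integers
$k\ge0$.
\item[(S3)] Multiplication maps $H^{r_1}(\R)\times H^{r_2}(\R)$ boundedly into
$H^r(\R)$ if $r_1+r_2>0$, $r\le\min\{r_1,r_2\}$, and $r<r_1+r_2-\frac12$. In
particular, $H^{1/2+\delta}$ acts boundedly on $\tH^r$ and $H^r$ for
$|r|\le\frac12$.
\item[(S4)] For $\ell\in\{1,2\}$ and $r>\ell/2$, the space $H^r(I^\ell)$ is a
Banach algebra embedded in $C(\overline I^\ell)$. For $\Phi\in C^\infty(\R^k)$,
the map $f\mapsto\Phi(f)$ sends bounded sets of $H^r(I^\ell)$ to bounded sets.
\end{enumerate}

Applying (S4) to the remainders in Taylor's formula shows that
$f\mapsto\Phi(f)$ is smooth on $H^r(I^\ell)$. If $\Phi$ is smooth only on an open
set, a cutoff gives the same conclusion near any $f$ that maps
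$\overline I^\ell$ into that set.

\subsection{Linear operators and semigroup estimates}

We use the unitary Fourier transform. On functions supported in $\overline I$,
the operators $L$ and $-\Lambda$ are the multipliers $\frac14|\xi|$ and
$\frac14|\xi|^3$, followed by restriction to $I$. Such a function satisfies
$|\widehat f|^2\le\norm f_{L^2}^2/\pi$, so the frequencies $|\xi|\le1$ carry at
most the fraction $2/\pi$ of $\norm f_{L^2}^2$. Hence
\begin{equation}\label{eq:flat}
 \dual{Lf}f\simeq\norm f_{\tH^{1/2}}^2,\qquad
 \dual{-\Lambda f}f\simeq\norm f_{\tH^{3/2}}^2 .
\end{equation}
The second form is symmetric and its domain is compactly embedded in $L^2$.
Therefore $L^2$ has an orthonormal basis $e_j\in\tH^{3/2}$ with
$\Lambda e_j=-\mu_je_j$ and $0<\mu_1\le\mu_2\le\cdots$. Put
\[
 \norm f_r^2=\sum_j\mu_j^{2r/3}|\dual f{e_j}|^2 .
\]
This is an equivalent norm on $\tH^r$ for $r=0$ and $r=\frac32$, hence for
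$0\le r\le\frac32$ by interpolation. By duality it is an equivalent norm on $H^r$
for $-\frac32\le r\le0$, and in particular on $\tH^m=H^m$. From now on we use these
norms in the definition of $\mc X_T$. Clearly $\omega_\Lambda=-\mu_1$ and
$\norm{e^{t\Lambda}f}_r\le e^{-\mu_1t}\norm f_r$.

Let $\mc Y_T$ be the space of $f\in C((0,T];H^{-3/2+\gamma})$ with finite norm
$\sup_tt^a\norm{f(t)}_{-3/2+\gamma}$. The parameter $\nu$ in the next lemma will
be used to rescale time.

\begin{lemma}\label{lem:duhamel}
For $\frac12<\nu<2$, set
\[
 (U_\nu\varphi)(t)=e^{\nu t\Lambda}\varphi,\qquad
 (V_\nu f)(t)=\nu\int_0^te^{\nu(t-t')\Lambda}f(t')\,dt' .
\]
Then $U_\nu\in\mc L(\tH^m,\mc X_T)$ and $V_\nu\in\mc L(\mc Y_T,\mc X_T)$ depend
smoothly on $\nu$. Their norms are at most $C_0$ and $C_0T^{\gamma/3}$,
respectively, where $C_0$ depends only on $\delta$.
\end{lemma}

\begin{proof}
For $b\ge0$ and integers $k\ge0$, we have
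$\sup_{\mu>0}\mu^b(t\mu)^ke^{-t\mu/2}=C_{k,b}t^{-b}$. Thus
\begin{equation}\label{eq:smoothing}
 \norm{\p_\nu^ke^{\nu t\Lambda}f}_{r+3b}\le C_{k,b}t^{-b}\norm f_r .
\end{equation}
Taking $k=0$, $r=m$, and $b\in\{0,a\}$ gives the bound for $U_\nu$. Substituting
$t'=t\rho$ in $V_\nu$ gives, for $0\le b<1$,
\[
 \norm{(V_\nu f)(t)}_{-3/2+\gamma+3b}
 \le Ct^{1-a-b}\norm f_{\mc Y_T}\int_0^1(1-\rho)^{-b}\rho^{-a}\,d\rho .
\]
The choices $b=1-a-\gamma/3$ and $b=1-\gamma/3$ give the indices $m$ and
$\frac32$, with the factors $t^{\gamma/3}$ and $t^{\gamma/3-a}$. This is the bound
for $V_\nu$. The required continuity in $t$ follows by dominated convergence, in
the eigenfunction series and in the $\rho$-integral. By~\eqref{eq:smoothing},
every $\nu$-derivative obeys bounds of the same form, so Taylor's formula gives
smoothness in operator norm.
\end{proof}

\subsection{Commutator and boundary integral estimates}

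A divided difference costs only half a derivative when it is measured as a
function of two variables.

\begin{lemma}\label{lem:divided}
Let $0\le b\le r$.
\begin{enumerate}
\item The map $\mc D:H^{r+1/2}(I)\to H^r(I^2)$ is bounded.
\item An integral operator with kernel $k\in H^r(I^2)$ maps $\tH^{-b}$ into
$H^{r-b}$, with norm at most $C\norm k_{H^r(I^2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By extension and density, it suffices to consider a Schwartz function $f$ on
$\R$. We have
\begin{align*}
 \mc Df(s,\eta)=\int_0^1f'(\rho s+(1-\rho)\eta)\,d\rho
 &=\frac i{\sqrt{2\pi}}\int_\R\int_0^1
   z\widehat f(z)e^{iz(\rho s+(1-\rho)\eta)}\,d\rho\,dz\\
 &=\frac i{\sqrt{2\pi}}\iint_{\xi\zeta>0}
   \sgn(\xi)\widehat f(\xi+\zeta)e^{i(\xi s+\zeta\eta)}\,d\xi\,d\zeta,
\end{align*}
where $(\xi,\zeta)=(\rho z,(1-\rho)z)$ and $d\xi\,d\zeta=|z|\,d\rho\,dz$. Since
$\xi^2+\zeta^2\le z^2$, the same substitution gives
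\[
 \norm{\mc Df}_{H^r(\R^2)}^2
 \le2\pi\int_\R(1+z^2)^r|z||\widehat f(z)|^2\,dz
 \le2\pi\norm f_{H^{r+1/2}(\R)}^2 .
\]

(2) Let $f,\phi\in C_c^\infty(I)$. The inequality
$(1+\xi^2)^{r-b}(1+\zeta^2)^b\le(1+\xi^2+\zeta^2)^r$ shows that
$\norm{\phi\otimes f}_{H^{-r}(\R^2)}\le\norm\phi_{\tH^{b-r}}\norm f_{\tH^{-b}}$.
Pair $\phi\otimes f$ with an extension of $k$ and use duality.
\end{proof}

\begin{lemma}\label{lem:geometry}
Let $r>-\frac12$ and $0\le b\le1$. The function $|\kappa|_*$ is continuous on
$\tH^r$. On the open set where it is positive, the maps
\[
 \kappa\mapsto O_\kappa\in H^{r+1},\qquad
 \kappa\mapsto K_\kappa\in\mc L(\tH^{-b},H^{r+3/2-b})
\]
are smooth.
\end{lemma}

\begin{proof}
By (S1) and (S4), the functions $\theta_\kappa,O_\kappa\in H^{r+1}$ and
$\bm X_\kappa\in H^{r+2}$ depend smoothly on $\kappa$. By
Lemma~\ref{lem:divided}(1), so does $\mc D\bm X_\kappa\in H^{r+3/2}(I^2)$. Since
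$r+\frac32>1$, (S4) applies to this space. Hence
$|\kappa|_*=\min_{\overline I^2}|\mc D\bm X_\kappa|$ is continuous. Where it is
positive, $G(\mc D\bm X_\kappa)\in H^{r+3/2}(I^2)$ is smooth in $\kappa$, because
$G$ is smooth away from the origin. Now apply Lemma~\ref{lem:divided}(2).
\end{proof}

\begin{proposition}\label{prop:remainder}
Let $L$ act componentwise. The map $\kappa\mapsto M_\kappa-L$ is smooth from
$\mc U_\delta$ into $\mc L(\tH^{1/2},H^{-1/2+\gamma})$ and vanishes at $\kappa=0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:W} and~\eqref{eq:M},
\begin{equation}\label{eq:split}
 M_\kappa-L=O_\kappa^T[L,O_\kappa]-O_\kappa^T\p_sK_\kappa\p_sO_\kappa .
\end{equation}
Lemma~\ref{lem:geometry}, with $r=m$ and $b=\frac12$, shows that
$O_\kappa\in H^{1/2+\delta}$ and
$\p_sK_\kappa\p_s\in\mc L(\tH^{1/2},H^{-1/2+\delta})$ are smooth in $\kappa$.
With (S3), this handles the second term.

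For the first term, let $|D|$ be the multiplier $|\xi|$ on $\R$. Given Schwartz
functions $f,g$, define $f_1,g_1$ by $\widehat f_1=|\xi\widehat f|$ and
$\widehat g_1=|\widehat g|$. The Fourier transform of $[|D|,f]g$ has modulus
\[
 \frac1{\sqrt{2\pi}}\Bigl|\int_\R(|\xi|-|\zeta|)
 \widehat f(\xi-\zeta)\widehat g(\zeta)\,d\zeta\Bigr|
 \le\widehat{f_1g_1}(\xi).
\]
By (S3), with $r_1=-\frac12+\delta$ and $r_2=\frac12$, it follows that
\[
 \norm{[|D|,f]g}_{H^{-1/2+\gamma}(\R)}
 \le C\norm f_{H^{1/2+\delta}(\R)}\norm g_{H^{1/2}(\R)} .
\]
By density, extension, and restriction, $f\mapsto[L,f]$ is a bounded linear map
from $H^{1/2+\delta}$ into $\mc L(\tH^{1/2},H^{-1/2+\gamma})$. So the first term
in~\eqref{eq:split} is smooth too. At $\kappa=0$, both $O_\kappa$ and the kernel of
$K_\kappa$ are constant, and both terms vanish.
\end{proof}

\subsection{The airfoil equation and endpoint regularity}

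Let $w(s)=\sqrt{1-s^2}$. If $P\in C^1(\overline I)$, then $wP$ vanishes at $\pm1$
and $|(wP)'|\le C\norm P_{C^1}/w$. Its extension by zero therefore satisfies
\begin{equation}\label{eq:weight}
 \norm{wP}_{W^{1,p}(\R)}\le C_p\norm P_{C^1(\overline I)},\qquad 1<p<2 .
\end{equation}
Lemma~\ref{lem:divided} also controls the classical inverse of $\mc H$.

\begin{lemma}\label{lem:airfoil}
The operator
\[
 \mc Ah(s)=\frac1\pi\int_I\mc Dh(s,\eta)\frac{d\eta}{w(\eta)}
\]
is bounded from $H^r$ to $H^{r-3/4}$ for $r\ge\frac34$, and $h\mapsto w\mc Ah$ is
bounded from $H^{5/2}$ to $\tH^{3/4}$. If $q\in\tH^{1/2}$ and
$h=\mc Hq\in H^{5/2}$, then $q=w\mc Ah$.
\end{lemma}

\begin{proof}
By (S2), $1/w\in L^{4/3}(I)\subset\tH^{-1/4}$, so the first assertion follows from
Lemma~\ref{lem:divided}. The second follows from
$H^{7/4}\subset C^1(\overline I)$, \eqref{eq:weight} with $p=\frac43$, and (S2).

The Chebyshev polynomials satisfy the classical identities
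$\mc A\mathsf T_n=\mathsf U_{n-1}$ and $\mc H(w\mathsf U_{n-1})=\mathsf T_n$ for
$n\ge1$; see~\cite[\S4.3]{Tricomi}. Also $\mc A1=0$. Hence
$4L(w\mc Ah)=h'$ for every polynomial $h$, and by density for every
$h\in H^{5/2}$. If $h=\mc Hq$, this says that $L(q-w\mc Ah)=0$, and
\eqref{eq:flat} gives $q=w\mc Ah$.
\end{proof}

\section{The tension equation}\label{sec:tension}

We prove that the whole matrix $M_\kappa$ is coercive. This solves the tension
equation, and in Section~\ref{sec:global} it also gives the decay of the energy.

\subsection{Coercivity}

\begin{lemma}\label{lem:dissipation}
Let $\kappa\in\mc U_\delta$, and let $\bm q\in W^{1,4/3}(\R)$ be supported in
$\overline I$. Let $\bm F$ be the image of $\bm q'\,ds$ under $\bm X_\kappa$, and
let $\bm u=G*\bm F$. Then
$\norm{\nabla\bm u}_{L^2(\R^2)}^2=\dual{\bm q'}{W_\kappa\bm q}$.
\end{lemma}

\begin{proof}
Let $\rho_j(\bm x)=j^2\rho(j\bm x)$ be an even, compactly supported mollifier. The
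force $\bm F_j=\rho_j*\bm F$ is a test function with integral zero. Its velocity
$\bm u_j=G*\bm F_j=\rho_j*\bm u$ is therefore $O(|\bm x|^{-1})$, while
$\nabla\bm u_j$ and the pressure are $O(|\bm x|^{-2})$. Integration by parts in the
Stokes equations gives
\[
 \norm{\nabla\bm u_j}_{L^2}^2=\int_{\R^2}\bm F_j\cdot\bm u_j
 =\iint_{I^2}\bm q'(s)\cdot
 (\rho_j*\rho_j*G)(\bm X_\kappa(s)-\bm X_\kappa(\eta))\,\bm q'(\eta)\,d\eta\,ds .
\]
On bounded sets, $|\rho_j*\rho_j*G(\bm x)|\le C(1+|\log|\bm x||)$ uniformly in $j$.
By the arc-chord condition, the last kernel is at most $C(1+|\log|s-\eta||)$.
Dominated convergence shows that the right side tends to
$\dual{\bm q'}{W_\kappa\bm q}$. In particular $\rho_j*\nabla\bm u$ is bounded in
$L^2$. Hence $\nabla\bm u\in L^2$, and the left side tends to
$\norm{\nabla\bm u}_{L^2}^2$.
\end{proof}

\begin{proposition}\label{prop:coercive}
For each $\kappa\in\mc U_\delta$ there is $c>0$ such that
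$\dual{M_\kappa\bm g}{\bm g}\ge c\norm{\bm g}_{\tH^{1/2}}^2$ for all
$\R^2$-valued $\bm g\in\tH^{1/2}$.
\end{proposition}

\begin{proof}
\emph{1. Nonnegativity.} With $\bm q=O_\kappa\bm g$, we have
$\dual{M_\kappa\bm g}{\bm g}=\dual{\bm q'}{W_\kappa\bm q}$. We claim that
\begin{equation}\label{eq:test}
 \Bigl(\int_I\bm q\cdot(\bm\phi\circ\bm X_\kappa)'\,ds\Bigr)^2
 \le\norm{\nabla\bm\phi}_{L^2}^2\dual{\bm q'}{W_\kappa\bm q}
\end{equation}
for every divergence-free $\bm\phi\in C_c^\infty(\R^2;\R^2)$. Both sides are
continuous in $\bm q\in\tH^{1/2}$, so we may take $\bm q\in C_c^\infty(I)$. The
integral then equals
$-\int\bm\phi\cdot d\bm F=-\int\nabla\bm u:\nabla\bm\phi$, and the claim follows
from Lemma~\ref{lem:dissipation}. In particular
$\dual{M_\kappa\bm g}{\bm g}\ge0$.

\emph{2. Strict positivity.} Suppose that $\dual{M_\kappa\bm g}{\bm g}=0$, and
identify $\R^2$ with $\mathbb C$. Let $P$ be a complex polynomial and $Q$ a
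primitive of $P$. The field $\overline{Q(z)}$ is divergence free by the
Cauchy--Riemann equations. Cutting off its stream function gives a test field
$\bm\phi$ equal to $\overline Q$ near the arc. By~\eqref{eq:test},
\[
 \operatorname{Re}\int_IP(\bm X_\kappa)\,\bm\tau_\kappa\,\bm q\,ds=0,
\]
where the products are complex. Walsh's theorem~\cite{Walsh}, a special case of
Mergelyan's, states that every continuous complex function on a Jordan arc is a
uniform limit of polynomials in $z$. Thus the functions $P(\bm X_\kappa)$ are dense
in $C(\overline I;\mathbb C)$. It follows that $\bm q=0$, and so $\bm g=0$.

\emph{3. Coercivity.} Suppose that $\norm{\bm g_j}_{\tH^{1/2}}=1$ and
$\dual{M_\kappa\bm g_j}{\bm g_j}\to0$. Pass to a weakly convergent subsequence. A
continuous nonnegative quadratic form is weakly lower semicontinuous, so the
weak limit is zero by Step~2. Hence $\bm g_j\to0$ in $\tH^{1/2-\gamma}$, and
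$\dual{(M_\kappa-L)\bm g_j}{\bm g_j}\to0$ by Proposition~\ref{prop:remainder}.
Therefore $\dual{L\bm g_j}{\bm g_j}\to0$, contrary to~\eqref{eq:flat}.
\end{proof}

\subsection{Elimination of the tension}

\begin{proposition}\label{prop:schur}
For $\kappa\in\mc U_\delta$, the operator $M_\kappa^{11}:\tH^{1/2}\to H^{-1/2}$ is
invertible, and its inverse is smooth in $\kappa$. Moreover:
\begin{enumerate}
\item The map $\kappa\mapsto S_\kappa-L$ is smooth from $\mc U_\delta$ into
$\mc L(\tH^{1/2},H^{-1/2+\gamma})$ and vanishes at $\kappa=0$.
\item For each compact $\mc K\subset\mc U_\delta$ there is $c>0$ such that
$\dual{S_\kappa f}f\ge c\norm f_{\tH^{1/2}}^2$ for all $\kappa\in\mc K$ and
$f\in\tH^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:coercive} with $\bm g=(\sigma,0)$ and the Lax--Milgram
theorem give invertibility. Inversion of bounded operators is a smooth map. Both
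$M_\kappa^{22}-L$ and $M_\kappa^{21}$ are entries of $M_\kappa-L$, so (1) follows
from~\eqref{eq:schur} and Proposition~\ref{prop:remainder}.

For (2), take $\bm g=(-(M_\kappa^{11})^{-1}M_\kappa^{12}f,f)$. Then
$M_\kappa\bm g=(0,S_\kappa f)$, so
\begin{equation}\label{eq:SM}
 \dual{S_\kappa f}f=\dual{M_\kappa\bm g}{\bm g}\ge c\norm f_{\tH^{1/2}}^2 .
\end{equation}
By (1), the best constant here is continuous in $\kappa$, so it has a positive
minimum on $\mc K$.
\end{proof}

\section{Local well-posedness}\label{sec:local}

We now run the only fixed-point argument of the paper. By
Proposition~\ref{prop:schur},
\begin{equation}\label{eq:B}
 \p_sN(\kappa)=B(\kappa)\kappa,\qquad
 B(\kappa)=\p_s(S_\kappa-L)\p_s\in\mc L(\tH^{3/2},H^{-3/2+\gamma}),
\end{equation}
where $B$ is smooth on $\mc U_\delta$ and $B(0)=0$.

\subsection{Local well-posedness at fixed regularity}

By the semigroup law, a time translate of a mild solution is a mild solution.
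Likewise, two mild solutions that agree on an overlap of positive length combine
into one.

\begin{proposition}\label{prop:local}
Mild solutions are uniquely determined by their initial data. Each
$\kappa_0\in\mc U_\delta$ has an open neighborhood $\mc W$ and a time $T>0$ such
that every $\varphi\in\mc W$ has a mild solution on $[0,T]$. This solution is a
Lipschitz function of $\varphi\in\mc W$ with values in $\mc X_T$, and it belongs to
$C^\infty((0,T);\tH^{3/2})$.
\end{proposition}

\begin{proof}
\emph{1. The nonlinear term.} The elements of $\mc X_T$ with values in
$\mc U_\delta$ form an open set. On it, define $\mc N(u)(t)=B(u(t))u(t)$. The map
$u\mapsto B\circ u$ is smooth between spaces of continuous functions on $[0,T]$,
and $\mc N(u)$ is a bounded bilinear function of $B\circ u$ and $u$. Hence $\mc N$
is smooth into $\mc Y_T$.

Choose $\rho>0$ so that the ball $\mc B=\{\norm{\kappa-\kappa_0}_m\le\rho\}$ lies
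in $\mc U_\delta$ and $B$ is bounded and Lipschitz on it. For $u,v\in\mc X_T$ with
values in $\mc B$,
\begin{equation}\label{eq:nonlinear}
 \norm{\mc N(u)}_{\mc Y_T}\le C\norm u_{\mc X_T},\qquad
 \norm{\mc N(u)-\mc N(v)}_{\mc Y_T}
 \le C(1+\norm v_{\mc X_T})\norm{u-v}_{\mc X_T},
\end{equation}
with $C$ independent of $T$.

\emph{2. Uniqueness.} Two mild solutions $u,v$ with datum $\kappa_0$ remain in
$\mc B$ on a short interval $[0,h]$. Lemma~\ref{lem:duhamel}
and~\eqref{eq:nonlinear} give
$\norm{u-v}_{\mc X_h}\le Ch^{\gamma/3}\norm{u-v}_{\mc X_h}$, so they agree on
$[0,h]$ for small $h$. Repeating this from the last time up to which they agree
proves uniqueness.

\emph{3. Existence.} Let $\mc W=\{\norm{\varphi-\kappa_0}_m<\rho/4\}$. Let $\mc O$
be the closed set of $u\in\mc X_T$ with values in $\mc B$ and
$\norm u_{\mc X_T}\le C_0(\norm{\kappa_0}_m+\rho)+\rho$. For $\varphi\in\mc W$ and
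$\frac12<\nu<2$, consider
\begin{equation}\label{eq:fixed}
 u=U_\nu\varphi+V_\nu\mc N(u).
\end{equation}
Take $T$ so small that $\norm{e^{t\Lambda}\kappa_0-\kappa_0}_m\le\rho/4$ for
$t\le2T$. Then $U_\nu\varphi$ stays within $\rho/2$ of $\kappa_0$, and it lies in
$\mc O$. By Lemma~\ref{lem:duhamel} and~\eqref{eq:nonlinear}, we can decrease $T$
so that on $\mc O$ the map $V_\nu\mc N$ is bounded by $\rho/4$ and has Lipschitz
constant at most $\frac12$. The right side of~\eqref{eq:fixed} is then a
contraction of $\mc O$ into its interior. Its fixed point $u_\nu$ is
$2C_0$-Lipschitz in $\varphi$, and $\kappa=u_1$ is the desired solution.

\emph{4. Smoothness in time.} By the implicit function theorem,
$\nu\mapsto u_\nu\in\mc X_T$ is smooth. A change of variables in~\eqref{eq:fixed}
shows that $t\mapsto u_\nu(t/\nu)$ is a mild solution with datum $\varphi$. By
uniqueness, $\kappa(\nu t)=u_\nu(t)$ for fixed $t\in(0,T)$ and $\nu$ near $1$.
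Evaluation at $t$ is bounded from $\mc X_T$ to $\tH^{3/2}$, so $\kappa$ is smooth
near $t$ with values in $\tH^{3/2}$.
\end{proof}

\subsection{Maximal lifespan and continuous dependence}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{The maximal solution.} Proposition~\ref{prop:local} gives a unique maximal
solution, with lifespan $\Tm$. It has the following property:
\begin{equation}\label{eq:continuation}
 \text{if $\Tm<\infty$ and $t_j\uparrow\Tm$, then $\kappa(t_j)$ has no limit in
 $\mc U_\delta$.}
\end{equation}
Otherwise the proposition, applied at the limit, would continue the solution from
$t_j$ for a time independent of $j$, for all large $j$. In particular there is no
mild solution on $[0,\Tm]$.

\emph{Independence of $\delta$.} Let $\delta'<\delta$. A mild solution for $\delta$
is one for $\delta'$, because the corresponding spaces $\mc X_T$ are nested.
Conversely, a solution for $\delta'$ with datum in $\mc U_\delta$ agrees near $t=0$
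with the solution for $\delta$, and it is continuous in $\tH^{3/2}$ afterwards. It
is therefore a solution for $\delta$.

\emph{Lipschitz dependence.} Call $T$ good if~\eqref{eq:lipschitz} holds for some
$r_0,C>0$. Small times are good, and so is every time below a good one. Suppose
that the supremum $T^*$ of the good times is less than $\Tm$. Let $\mc W$ and $h$
be the neighborhood and time given by Proposition~\ref{prop:local} at
$\kappa(T^*)$. Choose $\max\{0,T^*-h\}<t_0<t_1<T^*$ with $\kappa(t_0)\in\mc W$.
Since $t_1$ is good, $\kappa(t_0;\varphi)\in\mc W$ for $\varphi$ near $\kappa_0$.
Restarting at $t_0$ gives the Lipschitz estimate on $[t_0,t_0+h]$ with the weight
$(t-t_0)^a$, which is comparable to $t^a$ for $t\ge t_1$. Thus $t_0+h>T^*$ is good,
a contradiction.
\end{proof}

Given $t\in(0,\Tm)$, apply Proposition~\ref{prop:local} at $\kappa(t)$ and restart
the solution slightly before $t$. This yields
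\begin{equation}\label{eq:time}
 \kappa\in C^\infty((0,\Tm);\tH^{3/2}).
\end{equation}
Pairing~\eqref{eq:mild} with each $e_j$ and differentiating shows that
$\p_t\kappa=\p_sS_\kappa\kappa'$ for $0<t<\Tm$. Pairing this equation with $\kappa$
gives
\begin{equation}\label{eq:dE}
 \frac{d\mc E}{dt}=-\dual{S_\kappa\kappa'}{\kappa'}\le0 .
\end{equation}
If $\kappa_0\in L^2$, we may take $\delta=\frac12$, so $\mc E$ is also continuous at
$t=0$.

\section{Positive-time regularity and reconstruction}\label{sec:regularity}

By~\eqref{eq:time}, $\p_t\kappa$ is as regular as $\kappa$. We can therefore regard
the velocity as given, and recover the force from it by inverting $\mc H$. For
$0<t<\Tm$, set
\begin{equation}\label{eq:fields}
 \sigma=-(M_\kappa^{11})^{-1}M_\kappa^{12}\kappa',\qquad
 \bm q=O_\kappa(\sigma,\kappa'),\qquad \bm v=W_\kappa\bm q,\qquad
 \Omega=S_\kappa\kappa' .
\end{equation}
Since $M_\kappa(\sigma,\kappa')=(0,\Omega)$, these functions satisfy
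\begin{equation}\label{eq:chain}
 \Omega'=\p_t\kappa,\qquad \bm v'=-\Omega\,\bm n_\kappa,\qquad
 \mc H\bm q=4(K_\kappa\bm q'-\bm v).
\end{equation}

\subsection{Sobolev regularity and endpoint asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
Write $C_t^\infty E$ for $C^\infty((0,\Tm);E)$.

\emph{1. The velocity.} By~\eqref{eq:time} and Lemma~\ref{lem:geometry} with
$r=\frac32$,
\begin{equation}\label{eq:high}
 O_\kappa\in C_t^\infty H^{5/2},\qquad
 K_\kappa\in C_t^\infty\mc L(\tH^{-b},H^{3-b}),\quad 0\le b\le1 .
\end{equation}
Proposition~\ref{prop:schur} and~\eqref{eq:fields} give
$\bm q\in C_t^\infty\tH^{1/2}$, $\bm v\in C_t^\infty H^{1/2}$, and
$\Omega\in C_t^\infty H^{-1/2}$. By (S1), the first identity in~\eqref{eq:chain}
improves this to $\Omega\in C_t^\infty H^{5/2}$. The second then gives
$\bm v\in C_t^\infty H^{7/2}$.

\emph{2. The force.} The third identity and~\eqref{eq:high} with $b=\frac12$ give
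$\mc H\bm q\in C_t^\infty H^{5/2}$. By Lemma~\ref{lem:airfoil},
$\bm q=w\mc A\mc H\bm q\in C_t^\infty\tH^{3/4}$. We may now take $b=\frac14$, which
gives $\mc H\bm q\in C_t^\infty H^{11/4}$ and
$\mc A\mc H\bm q\in C_t^\infty H^2$. Consequently
\begin{equation}\label{eq:factor}
 (\sigma,\kappa')=w\,(P_1,P_2),\qquad
 (P_1,P_2)=O_\kappa^T\mc A\mc H\bm q\in C_t^\infty H^2 .
\end{equation}
Since $H^2\subset C^1(\overline I)$, \eqref{eq:weight} shows that
$\kappa\in C_t^\infty W^{2,p}(\R)$ for all $1<p<2$. By (S2),
$\kappa\in C_t^\infty\tH^{3/2+\varepsilon}$ for all $\varepsilon<\frac12$.

\emph{3. The expansion.} Fix $t$, set $c_\pm=\mp\frac{2\sqrt2}3P_2(\pm1)$, and define
$\kappa_r$ by~\eqref{eq:expansion}. By~\eqref{eq:factor},
$\kappa_r\in H^3_{\mathrm{loc}}(I)$. Near the endpoint $\pm1$, with $d=d_\pm$, we
have $w=d^{1/2}\sqrt{2-d}$, so
\[
 \kappa_r'=d^{1/2}\psi,\qquad \psi=\sqrt{2-d}\,P_2-\sqrt2\,P_2(\pm1).
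\]
There $\psi$ is of class $H^2$ and vanishes at the endpoint, so $\psi'$ is bounded
and $|\psi|\le Cd$. Hence $\kappa_r$, $\kappa_r'$, and $\kappa_r''$ vanish at the
endpoint, and $|\kappa_r'''|\le C(d^{-1/2}+|\psi''|)$. The extension of $\kappa_r$
by zero thus belongs to $W^{3,p}(\R)$ for all $1<p<2$. By (S2), it belongs to
$\tH^{5/2+\varepsilon}$ for all $\varepsilon<\frac12$.
\end{proof}

\subsection{Reconstruction of the Stokes--filament solution}

\begin{proof}[Proof of Corollary~\ref{cor:reconstruction}]
\emph{1. The curve.} The operators in~\eqref{eq:fields} are continuous in
$\kappa\in\mc U_\delta$. As long as $\kappa$ stays in a compact subset of
$\mc U_\delta$, we therefore have
\begin{equation}\label{eq:speed}
 \norm\Omega_{H^{-1/2}}+\norm{\bm v}_{H^{1/2}}\le C\norm\kappa_{\tH^{3/2}} .
\end{equation}
In particular the left side is $O(t^{-a})$, and hence integrable, near $t=0$. Fix
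$\phi\in C_c^\infty(I)$ with $\phi\ge0$ and $\int_I\phi=1$. Let $R_\alpha$ denote
rotation through the angle $\alpha$. Define $\theta=\theta_\kappa+\alpha(t)$ and
$\bm X=R_{\alpha(t)}\bm X_\kappa+\bm x(t)$, where $\alpha$ and then $\bm x$ are
determined from the initial angle and centroid by
\begin{equation}\label{eq:rigid}
 \frac d{dt}\dual\theta\phi=\dual\Omega\phi,\qquad
 \frac d{dt}\int_I\bm X\,ds=R_\alpha\int_I\bm v\,ds .
\end{equation}
With values in $C^1(\overline I)$, the curve $\bm X$ is continuous for $t\ge0$ and
smooth for $t>0$. By~\eqref{eq:chain}, $\p_t\theta-\Omega$ is constant in $s$, and
by~\eqref{eq:rigid} it is zero. Hence
$\p_t\bm X'=-\Omega R_\alpha\bm n_\kappa=R_\alpha\bm v'$, and~\eqref{eq:rigid} gives
$\p_t\bm X=R_\alpha\bm v$.

Set $\lambda=\sigma-\kappa^2$. By~\eqref{eq:factor}, for $t>0$ we have
$\bm X\in C^3(\overline I)\cap C^4(I)$ and $\lambda\in C(\overline I)\cap C^1(I)$,
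and $\kappa$, $\kappa'$, and $\sigma$ vanish at $\pm1$. With~\eqref{eq:force}, this
proves~\eqref{eq:ends}.

\emph{2. The fluid.} The force density $R_\alpha\bm q'$ belongs to
$C(I)\cap L^{4/3}(I)$ and has integral zero. Define $\bm u$ and $p$
by~\eqref{eq:layer}; they satisfy~\eqref{eq:bulk}. The kernel $G$ is logarithmic,
so H\"older's inequality and the arc-chord condition show that $\bm u$ is
continuous on $\R^2$. Its value at $\bm X$ is $R_\alpha\bm v$, which
proves~\eqref{eq:kinematic}.

For a continuous density on a closed embedded $C^2$ curve, the traction of the
single layer jumps by the density; see~\cite[Theorem~2.1]{KLMR}. To apply this at
an interior point of the filament, cut off the density to a short subarc, and
complete that subarc to a closed curve. The rest of the density generates a field
that is smooth near the point. This proves~\eqref{eq:jump}.

\emph{3. Uniqueness and energy.} No choice was available in the construction. The
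tension equation forces $\sigma$, the kinematic condition
forces~\eqref{eq:rigid}, and the force determines~\eqref{eq:layer}. Finally,
\eqref{eq:dE}, \eqref{eq:SM}, and Lemma~\ref{lem:dissipation} give
$d\mc E/dt=-\norm{\nabla\bm u}_{L^2}^2$. Since $\nabla\cdot\bm u=0$, Plancherel's
theorem gives $\norm{\nabla\bm u}_{L^2}^2=2\norm{\nabla_S\bm u}_{L^2}^2$.
Integration in time proves~\eqref{eq:energy}, and the case $t_1=0$ follows from
the continuity of $\mc E$.
\end{proof}

\section{Global solutions and long-time behavior}\label{sec:global}

Small data are handled by iterating the local theorem, as in the usual proof of
linearized stability. For large data we combine~\eqref{eq:dE} with the coercivity
of $S_\kappa$.

\subsection{Small-data global existence and exponential decay}

\begin{proof}[Proof of Theorem~\ref{thm:global}\textup{(1)}]
The set $\mc U_\delta$ is open and contains $0$, and $\kappa\equiv0$ is a global
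solution. By Theorem~\ref{thm:local}, every sufficiently small datum has a
solution on $[0,2]$, with
\begin{equation}\label{eq:two}
 \norm\kappa_{\mc X_2}\le C\norm{\kappa_0}_m .
\end{equation}
Since $B(0)=0$, we have $\norm{\mc N(\kappa)}_{\mc Y_2}\le C\norm{\kappa_0}_m^2$.
Put $y_j=\norm{\kappa(j)}_m$. Restarting at integer times and
using~\eqref{eq:mild} and Lemma~\ref{lem:duhamel}, we obtain
\[
 y_{j+1}\le e^{-\mu_1}y_j(1+Cy_j)
\]
as long as $y_j$ is small. If $y_0$ is small enough, induction gives
$y_j\le e^{-\mu_1j/2}y_0$ for all $j$, and the solution is global. The product
$\prod_j(1+Cy_j)$ is then uniformly bounded, so $y_j\le Ce^{-\mu_1j}y_0$. For
$t\le2$, \eqref{eq:decay} follows from~\eqref{eq:two}. For $t>2$,
apply~\eqref{eq:two} to the solution restarted at $j=\lfloor t\rfloor-1$, noting
that $1\le t-j<2$.
\end{proof}

\subsection{Continuation and asymptotic alternatives}

We first recall the chord bound of~\cite{Zhou}, with its proof. Let
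$\kappa\in L^2$ have energy $\mc E=\frac12\norm\kappa_{L^2}^2<\pi^2/4$. The range of
$\theta_\kappa$ is an interval of length at most
$\norm\kappa_{L^1}\le2\sqrt{\mc E}<\pi$. If $\bm e$ is the unit vector whose angle
is the midpoint of that interval, then
$\bm\tau_\kappa\cdot\bm e\ge\cos\sqrt{\mc E}$ on $I$. Integration between any two
points gives
\begin{equation}\label{eq:chord}
 1\ge|\kappa|_*\ge\cos\sqrt{\mc E}>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:global}\textup{(2)} and \textup{(3)}]
By Theorem~\ref{thm:local}, we may lower $\delta$ and assume that $m<0$.
By~\eqref{eq:dE}, the energy decreases to a finite limit $\mc E_*$. Fix
$t_1\in(0,\Tm)$, and for $\beta>0$ let
\[
 \mc K_\beta=\{f\in L^2:\norm f_{L^2}\le\norm{\kappa(t_1)}_{L^2},\ |f|_*\ge\beta\}.
\]
Closed balls of $L^2$ are compact in $\tH^m$, and $|\cdot|_*$ is continuous there.
So $\mc K_\beta$ is a compact subset of $\mc U_\delta$. It contains $\kappa(t)$
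whenever $t\ge t_1$ and $|\kappa(t)|_*\ge\beta$. This has two consequences.
\begin{enumerate}
\item[(i)] If $\Tm<\infty$, then $|\kappa(t)|_*\to0$ as $t\uparrow\Tm$. Otherwise
$\kappa$ would lie in some $\mc K_\beta$ along a sequence $t_j\uparrow\Tm$, and a
subsequence would violate~\eqref{eq:continuation}.
\item[(ii)] If $\Tm=\infty$ and $\liminf_{t\to\infty}|\kappa(t)|_*>0$, then
$\mc E_*=0$. Indeed, $\kappa(t)$ eventually stays in some $\mc K_\beta$. Then
\eqref{eq:dE}, Proposition~\ref{prop:schur}(2), and Poincar\'e's inequality give
$d\mc E/dt\le-c\,\mc E$ with $c>0$.
\end{enumerate}

Suppose that $\mc E_*<\pi^2/4$. By~\eqref{eq:chord}, $|\kappa(t)|_*$ is bounded away
from zero as $t\uparrow\Tm$. Thus $\Tm=\infty$ by (i), $\mc E_*=0$ by (ii), and
$|\kappa(t)|_*\to1$ by~\eqref{eq:chord}. For large $T_0$, part~(1) with
$\delta=\frac12$ applies to $\kappa(T_0)$. This is alternative~(a). If instead
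$\mc E_*\ge\pi^2/4$, then (ii) gives~(b) when $\Tm=\infty$, and (i) gives~(c) when
$\Tm<\infty$.

Under the hypothesis of part~(3), $\mc E(t)\le\mc E(t_0)<\pi^2/4$ for $t\ge t_0$.
This includes the case $t_0=0$, since $\mc E$ is then continuous at zero. Hence (a)
holds, and the remaining assertions follow from~\eqref{eq:chord}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:straight}]
By alternative~(a), $\norm{\kappa(t)}_{\tH^{3/2}}\le Ce^{\omega_\Lambda t}$ for large
$t$. The trajectory together with its limit $0$ is compact in $\mc U_\delta$,
so~\eqref{eq:speed} holds with a uniform constant. By~\eqref{eq:rigid}, the average
$\dual\theta\phi$ and the centroid converge to limits $\theta_\infty$ and
$\bm x_\infty$, with errors $O(e^{\omega_\Lambda t})$. Since
$|\theta-\dual\theta\phi|\le\norm\kappa_{L^1}$ on $\overline I$, the angle $\theta$,
and with it $\p_s\bm X$, converges uniformly at the same rate. Together with the
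convergence of the centroid, this proves the estimate for large $t$. On bounded
time intervals it follows from continuity.
\end{proof}

\end{document}
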